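# Infinite divisibility of shifted Gaussian squares: the critical point in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a nondegenerate centered Gaussian vector in $\mathbb R^n$ and let $c\in\mathbb R^n$. For every $n$ we determine exactly when the vector of squares $(G+\alpha c)^2$ is infinitely divisible for some $\alpha\ne0$, and exactly when it has a critical point. Marcus and Rosen settled the case $n=2$. We compute the critical point for $n\le3$, for Gaussian Markov fields on graphs without 4-cycles, and on an open set of parameters in every dimension. In general it can encode the independence number of an arbitrary graph, so deciding whether a non-centered Gaussian vector has infinitely divisible squares is coNP-hard. Our estimates are dimension-free, and they yield a critical point for fractional Brownian motion of Hurst index $H<1/2$.

## 1. Introduction

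Lévy asked which Gaussian vectors $\eta$ have an infinitely divisible (ID) vector of squares $\eta^2=(\eta_1^2,\dots,\eta_n^2)$. Let $G$ be centered with positive definite covariance $\Gamma$, let $c\in\mathbb R^n$, and put
$$Q=\Gamma^{-1},\qquad h=Qc,\qquad W_{ij}=-Q_{ij}\quad(i\neq j).$$
The *graph* of $G$ has an edge $ij$ when $W_{ij}\ne0$. Independent blocks can be treated separately, so we assume that this graph is connected. A *sign change* replaces $(G_i,c_i)$ by $(-G_i,-c_i)$ for some indices $i$. It does not affect the squares.

### Previous results

- Griffiths [4] and Bapat [1] proved that $G^2$ is ID if and only if $W\ge0$ after a sign change.
- Eisenbaum and Kaspi [3] (for constant $c$) and Marcus and Rosen [7] characterized the case where $(G+\alpha c)^2$ is ID for all $\alpha$.
- Marcus and Rosen [8] proved that for $n=2$, in all remaining cases, there is a *critical point* $0<\alpha_c<\infty$: the squares are ID exactly when $|\alpha|\le\alpha_c$. They did not compute $\alpha_c$, could not treat $n=3$, and asked for a proof that does not depend on the dimension.
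- Kogan [6] proved, for constant $c$, the upper bound in (1) below, and noted that it can vanish when $n\ge3$. She left open the existence of critical points in higher dimensions.
- Zhao [10, §13] recently proved that if $(G+c)^2$ is ID for one $c$, then $G^2$ is ID. That paper also reduces singular covariances to nonsingular ones.

The last two results are necessary conditions. For $n\ge3$ I know of no earlier sufficient condition outside the case where every $\alpha$ works.

### Results

When $W\ge0$, define
$$P=\{i:h_i>0\},\qquad N=\{i:h_i<0\},\qquad w_{ij}=\frac{W_{ij}}{|h_ih_j|},\qquad w_*=\min_{p\in P,\,q\in N}w_{pq},$$
where $w_{ij}$ is defined for distinct $i,j\in P\cup N$. Replacing $c$ by $-c$ exchanges $P$ and $N$, so their roles may be exchanged in every statement.

**Theorem 1 (classification).** *If no sign change makes $W\geq0$, then $(G+\alpha c)^2$ is ID for no $\alpha$. If $W\ge0$, there is $\alpha_c\in[0,\infty]$ such that $(G+\alpha c)^2$ is ID exactly when $|\alpha|\le\alpha_c$. If $P$ or $N$ is empty, then $\alpha_c=\infty$. Otherwise*
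$$\frac{w_*}{8\min(|P|,|N|)}\le\alpha_c^2\le\frac{w_*}{2}.\tag{1}$$
*Thus $(G+\alpha c)^2$ is ID for some $\alpha\neq0$ if and only if, after a sign change,*
$$Q_{ij}\le0\ \text{ for all }i\ne j,\quad\text{with strict inequality whenever }h_ih_j<0.$$
*A critical point exists if and only if, in addition, $h$ takes both signs.*

The new part of Theorem 1 is the lower bound in (1), which gives the existence of the critical point. It follows from the second of two dimension-free estimates.

**Theorem 2 (dimension-free bounds).** *Suppose $W\ge0$, both $P$ and $N$ are nonempty, and $w_*>0$.*

*(a) $\alpha_c^2\ge\frac12\min\{w_{qj}:q\in N,\ j\in P\cup N,\ j\ne q\}$. In particular, $\alpha_c^2=w_*/2$ if $w_{qq'}\ge w_*$ for all distinct $q,q'\in N$.*

*(b) Put $\kappa_q=\max_{p\in P}1/w_{pq}$ for $q\in N$, and*
$$\beta=\max_{T\subseteq N}\Big(2\sum_{q\in T}\kappa_q-\sum_{q,q'\in T,\ q\ne q'}w_{qq'}\kappa_q\kappa_{q'}\Big),$$
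*where the last sum is over ordered pairs. Then $\alpha_c^2\ge1/(4\beta)$.*

**Corollary 3 (exact criterion).** *Suppose the graph has no 4-cycle. This includes all vectors with $n\le3$ and all Gauss–Markov chains. Then $(G+c)^2$ is ID if and only if, after a sign change,*
$$Q_{ij}\le\min(0,\,2h_ih_j)\qquad\text{for all }i\neq j.$$

For example, [8] treats $\Gamma=\begin{pmatrix}a&1\\1&b\end{pmatrix}$ and $c=(1,1)$ with $(a-1)(1-b)>0$. There the critical point is
$$\alpha_c^2=\frac{ab-1}{2(a-1)(1-b)}.$$

The Griffiths–Bapat criterion can be checked in polynomial time. Unless $\mathsf P=\mathsf{NP}$, there is no such criterion for a fixed non-zero mean.

**Theorem 4 (hardness).** *Let $J$ be a graph with vertex set $N$, $|N|=v$, and independence number $a(J)$. Let $P$ consist of $v$ further points. Put $h=1$ on $P$ and $h=-1$ on $N$. Put $W_{pq}=1$ for $p\in P$, $q\in N$, put $W_{qq'}=2v$ for each edge $qq'$ of $J$, and put $W=0$ otherwise. Let $Q=3v^2I-W$ and $c=Q^{-1}h$. Then*
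$$\alpha_c^2=\frac1{2a(J)}.$$
*Consequently, deciding whether a Gaussian vector with rational mean and covariance has ID squares is coNP-hard. For every $\varepsilon>0$, approximating $\alpha_c$ within a factor $n^{1/2-\varepsilon}$ is NP-hard.*

The bounds (1) determine $\alpha_c$ within a factor $\sqrt{2n}$. So, unless $\mathsf P=\mathsf{NP}$, no efficiently computable bounds can improve the exponent $1/2$.

Finally, call a process ID if its finite-dimensional distributions are ID. Let $B^H$ be fractional Brownian motion on $\mathbb R$. Eisenbaum [2] proved that $(B^H)^2$ is ID for $H\le1/2$.

**Theorem 5 (a critical point for a process).** *Let $f\in C_c^\infty(\mathbb R)$ with $f(0)=0$ and $f\not\equiv0$. If $H<1/2$, there is $0<\alpha_c<\infty$ such that $(B^H+\alpha f)^2$ is ID exactly when $|\alpha|\le\alpha_c$. If $H=1/2$, this process is ID only for $\alpha=0$.*

### Method

The classical expansion of the Laplace transform in walks, used in [1, 4, 6], reduces the problem to an inequality between weighted Hamiltonian paths and cycles. The negative terms are the paths from $P$ to $N$. We compare them with the paths from $P$ to $P$ and from $N$ to $N$ by switching edges. The arithmetic–geometric mean inequality then cancels the negative terms up to a bounded multiple of the cycle sum, however long the paths are.

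## 2. Hamiltonian sums and the necessary conditions

With $\Lambda=\operatorname{diag}(\lambda)$, Gaussian integration gives
$$E\,e^{-\frac12\sum\lambda_i(G_i+\alpha c_i)^2}=e^{\frac12(F(\lambda)-F(0))},\qquad F(\lambda)=-\log\det(Q+\Lambda)+\alpha^2h^T(Q+\Lambda)^{-1}h.$$

Suppose $W\ge0$. Choose *any* diagonal entries $W_{ii}\ge0$, and set $x_i=(Q_{ii}+W_{ii}+\lambda_i)^{-1}$ and $X=\operatorname{diag}(x)$. Then $Q+\Lambda=X^{-1}-W$. For $\lambda\geq0$, the nonnegative symmetric matrix $X^{1/2}WX^{1/2}$ has all its eigenvalues below $1$. By Perron–Frobenius its spectral radius is below $1$. Hence
$$F=\sum_i\log x_i+\sum_{m\ge1}\Big(\frac1m\operatorname{tr}(XW)^m+\alpha^2h^T(XW)^{m-1}Xh\Big),$$
and the expansion in monomials converges absolutely.

For a set $V$ of size $m$ carrying weights $W$ and $h$, define
$$\operatorname{Cyc}(V)=\frac1m\sum W_{v_1v_2}\cdots W_{v_{m-1}v_m}W_{v_mv_1},\qquad \operatorname{Path}(V)=\sum h_{v_1}W_{v_1v_2}\cdots W_{v_{m-1}v_m}h_{v_m}.$$
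Both sums run over all orderings $v_1,\dots,v_m$ of $V$. For $k\in\mathbb Z_+^n\setminus\{0\}$, let $V_k$ consist of $k_i$ copies of each index $i$, with the inherited weights. In particular, two copies of $i$ are joined with weight $W_{ii}$. Collecting monomials gives
$$F=\sum_i\log x_i+\sum_{k\ne0}\frac{x^k}{k!}\big(\operatorname{Cyc}(V_k)+\alpha^2\operatorname{Path}(V_k)\big).\tag{2}$$

**Lemma 6.** *Let $W\ge0$.*

*(a) If, for some choice of the $W_{ii}\geq0$, we have $\operatorname{Cyc}(V_k)+\alpha^2\operatorname{Path}(V_k)\ge0$ for all $k$, then $(G+\alpha c)^2$ is ID.*

*(b) If $(G+\alpha c)^2$ is ID, then $\operatorname{Cyc}(S)+\alpha^2\operatorname{Path}(S)\ge0$ for every $S\subseteq\{1,\dots,n\}$ with $|S|\ge2$.*

*Proof.* (a) As a function of $\lambda$, each $x^k$ is the Laplace transform of a finite positive measure. So (2) exhibits $\frac12(G+\alpha c)^2$ as the sum of a vector of independent gamma variables and an independent compound Poisson vector.

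(b) The Lévy–Khintchine formula on $\mathbb R_+^n$ gives $\prod_{i\in S}(-\partial_{\lambda_i})F\ge0$. Since $-\partial_{\lambda_i}=x_i^2\partial_{x_i}$, we get $\prod_{i\in S}\partial_{x_i}F\ge0$. Let $x\to0$ in (2). ∎

### Proof of Theorem 1, except for the lower bound

These parts are known [6, 7, 10]. We include short proofs for completeness.

Let $W\ge0$. By Lemma 6(a), the squares are ID for $\alpha=0$, and for all $\alpha$ if $P$ or $N$ is empty. The function $F$ is affine in $\alpha^2$, and ID laws are closed under convolution powers, convolutions and weak limits. So the admissible values of $\alpha^2$ form a closed interval containing $0$. This defines $\alpha_c$.

Let $p\in P$ and $q\in N$. If $W_{pq}>0$, Lemma 6(b) with $S=\{p,q\}$ gives $W_{pq}^2+2\alpha^2h_ph_qW_{pq}\ge0$, so $\alpha_c^2\le w_{pq}/2$. If $W_{pq}=0$, let $S$ be the vertex set of a shortest path from $p$ to $q$. Then $\operatorname{Cyc}(S)=0$ and $\operatorname{Path}(S)<0$, so $\alpha_c=0$. This proves the upper bound in (1).

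For the first assertion, absorb $\alpha$ into $h$, and call $(Q,h)$ *good* if $\eta\sim\mathcal N(Q^{-1}h,Q^{-1})$ has ID squares. Goodness is preserved by the following operations:

1. Rescaling coordinates or passing to a subvector.
2. Changing the diagonal of $Q$ while keeping $Q$ positive definite. This is an exponential tilt of the law of $\eta^2$, and such tilts preserve infinite divisibility (see [9, Theorem 25.17]).
3. Restricting $Q$ and $h$ to a subset $S$ of the indices. To see this, let $Q_{ii}\to\infty$ for $i\notin S$ and take the weak limit of $\eta_S$.

Suppose $(Q,h)$ is good but no sign change makes $W\ge0$. Then the graph has a cycle along which the product of the $W_{ij}$ is negative. A shortest such cycle has no chord, and we restrict to it.

If its length exceeds $3$, drop a coordinate $j$ of $\eta$, with neighbours $i$ and $l$. By the Schur complement formula, the edges $ij$ and $jl$ are replaced by one edge of weight $W_{ij}W_{jl}/Q_{jj}$. The product stays negative. So we may assume $n=3$ and $Q_{12}Q_{23}Q_{31}>0$. After rescaling by nonzero real numbers, $Q_{ij}=1$ for $i\ne j$.

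By operation 2 we may take $Q_{ii}=1+1/(t\pi_i)$, for any $t>0$ and any positive probability vector $\pi$. The covariances and means are then
$$\Gamma_{ij}=-\frac{t^2\pi_i\pi_j}{1+t}\quad(i\ne j),\qquad \mu_i=t\pi_i\Big(h_i-\frac{t}{1+t}\,\pi\cdot h\Big).$$

If $h$ is not constant, choose $\pi$ so that all three numbers $h_i-\pi\cdot h$ are nonzero. Two of them have the same sign. For that pair, $\operatorname{Cov}(\eta_i^2,\eta_j^2)=2\Gamma_{ij}(\Gamma_{ij}+2\mu_i\mu_j)<0$ for large $t$.

If $h$ is constant, $\mu$ stays bounded. The joint cumulant of $\eta_1^2,\eta_2^2,\eta_3^2$ is then $8\Gamma_{12}\Gamma_{23}\Gamma_{31}+O(t^2)$, which is negative for large $t$.

Both cases are impossible, because the joint cumulants of a nonnegative ID vector are nonnegative. ∎

## 3. A switching inequality

In this section $V$ is any set of $m$ vertices with symmetric weights $W\ge0$, and $P,N$ are disjoint nonempty subsets of $V$. We assume
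$$h=1\text{ on }P,\qquad h_q=-\kappa_q<0\text{ on }N,\qquad h=0\text{ elsewhere},\qquad W_{pq}\ge1\text{ on }P\times N.\tag{3}$$
Fix symmetric numbers $0\le b_{qq'}\le W_{qq'}$ for distinct $q,q'\in N$.

**Colours.** Split each edge into parallel coloured edges whose weights add up to its weight. Between $P$ and $N$ there is a *red* edge of weight $1$. Within $N$ there is a *blue* edge of weight $b_{qq'}$. For every pair of vertices, a *black* edge carries the remaining weight.

**Ports.** Give each vertex two labelled ports. A *configuration* is a set of coloured edges, each joining ports of two different vertices, in which each port is used at most once. Its weight $\operatorname{wt}$ is the product of its edge weights. The unused ports are its *ends*. An end inherits the values of $h$, $\kappa$ and $b$ from its vertex.

An ordering of $V$, together with a choice of entry port at each vertex, determines a Hamiltonian path and a Hamiltonian cycle on the ports. Each path arises twice and each cycle arises $2m$ times. Therefore:

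- $2^{m-1}\operatorname{Cyc}(V)$ is the total weight of the configurations that are Hamiltonian cycles.
- $2^{m-1}\operatorname{Path}(V)$ is the sum of $h_xh_y\operatorname{wt}$ over the configurations that are Hamiltonian paths, where $x,y$ are the two ends.

**Frames.** A *frame* is a configuration with no red edge and no cycle, all of whose ends lie in $P\cup N$. Its components are paths, called *segments*. An isolated vertex is a segment with two ends. A segment is of kind $PP$, $NN$ or *mixed*, according to where its ends lie.

A frame has *type* $(r,s)$ if it has $r$ ends in $P$ and $s$ ends in $N$. It is *balanced* if $r=s$. A balanced frame with $i$ segments of kind $PP$ has $i$ segments of kind $NN$ and $r-2i$ mixed segments.

**Lemma 7.** *The number of ways to complete such a balanced frame to a Hamiltonian cycle with red edges is*
$$Z(r,i)=(r-1)!\,\gamma_i,\qquad\text{where }\gamma_i=4^i\Big/\binom{2i}{i}.$$

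*Proof.* If $i=0$, the completions are the cyclic orders of the $r$ mixed segments. If $i\ge1$, first arrange the unmixed segments in an alternating cycle. Fixing one $PP$ segment and its direction, we count $2^{2i-1}i!(i-1)!$ arrangements. Now insert the mixed segments one at a time. Each can be inserted into any existing red edge in exactly one way, and this raises the number of red edges by one. This contributes the factor $(r-1)!/(2i-1)!$. ∎

We will use the identity
$$\frac{\gamma_i}{\gamma_{i+1}}=1-\frac1{2i+2}.\tag{4}$$

A *joinable pair* of a frame $\Phi$ is an unordered pair $\{x,y\}$ of $N$-ends in different segments. Adding the blue edge $xy$ gives a frame $\Phi+xy$. Define
$$K(\Phi)=\frac12\sum_{N\text{-ends }x}\kappa_x,\qquad \sigma(\Phi)=\frac12\sum_{\text{joinable }\{x,y\}}b_{xy},\qquad D(\Phi)=1+\#\{\text{blue edges of }\Phi\}.$$

If $\Psi$ has type $(r,r+2)$ with $r\geq1$, then each $\Psi+xy$ is balanced. Let $Z_{xy}$ be its number of completions, and set
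$$R(\Psi)=\frac{\sum\kappa_x\kappa_yZ_{xy}}{\sum b_{xy}Z_{xy}},$$
with both sums over the joinable pairs of $\Psi$. We use $R$ only when its denominator is positive.

**Proposition 8.** *Let $\rho\ge0$. Suppose that every balanced frame $\Phi$ of positive weight satisfies*
$$\rho+\frac{\sigma(\Phi)}{D(\Phi)}+\sum_{e\text{ blue in }\Phi}R(\Phi-e)\ \ge\ 2K(\Phi).\tag{5}$$
*Then $\rho\operatorname{Cyc}(V)+\operatorname{Path}(V)\ge0$.*

*Proof.* For a balanced frame put $M(\Phi)=\operatorname{wt}(\Phi)Z(r,i)$. All sums over $\Phi$ run over balanced frames of positive weight. We classify Hamiltonian cycles and paths by the frame that remains when their red edges are deleted.

*Cycles.* Those with at least one red edge have total weight $\sum_\Phi M(\Phi)$. The others have nonnegative weight.

*Paths with one end in $P$ and one in $N$.* Such a path arises in exactly one way by completing a balanced frame to a cycle and deleting one red edge. Each $N$-end of the frame lies on exactly one red edge of the cycle. So these paths contribute exactly $-\sum_\Phi2K(\Phi)M(\Phi)$.

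*Paths with both ends in $P$.* Their frames have type $(r,r-2)$. Such a frame, with $i'$ segments of kind $PP$, has $Z(r,i')/2$ completions to a path. Indeed, if we add an auxiliary $NN$ segment, each path closes through it to a cycle in exactly two ways.

If this frame is $\Phi+xy$, then $i'\in\{i,i+1\}$, so $Z(r,i')\ge Z(r,i)$ by (4). Moreover $\Phi+xy$ has $D(\Phi)$ blue edges, so it arises from exactly $D(\Phi)$ choices of a balanced frame and a joinable pair. Hence these paths contribute at least
$$\sum_\Phi\frac1{D(\Phi)}\sum_{\{x,y\}}b_{xy}\operatorname{wt}(\Phi)\frac{Z(r,i)}2=\sum_\Phi\frac{\sigma(\Phi)}{D(\Phi)}M(\Phi).$$

*Paths with both ends in $N$.* Let $\Psi$ have type $(r,r+2)$ with $r\ge1$, and let $\{x,y\}$ be joinable. There are $Z_{xy}$ completions of $\Psi$ to a path with ends $x,y$. So, when $R(\Psi)$ is defined, $\Psi$ contributes
$$\operatorname{wt}(\Psi)\sum_{\{x,y\}}\kappa_x\kappa_yZ_{xy}=R(\Psi)\sum_{\{x,y\}}M(\Psi+xy).$$
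All other paths of this kind contribute nonnegatively. Reindexing by $\Phi=\Psi+xy$ and $e=xy$, we obtain at least $\sum_\Phi M(\Phi)\sum_eR(\Phi-e)$.

Add $\rho$ times the cycle contribution to the three path contributions, and apply (5). ∎

## 4. The lower bounds

Let $\kappa_q$, $q\in N$, be any numbers with $\kappa_q\ge\max_p1/w_{pq}$. Dividing the $i$-th coordinate by $s_i>0$ replaces $W_{ij}$ by $s_is_jW_{ij}$ and $h_i$ by $s_ih_i$. It changes neither $\alpha_c$ nor the $w_{ij}$. Take $s_p=1/h_p$ on $P$ and $s_q=\kappa_q/|h_q|$ on $N$. Then (3) holds, and
$$W_{qq'}=w_{qq'}\kappa_q\kappa_{q'}\qquad(q\ne q'\text{ in }N).$$
Choose the free diagonal entries to be $W_{qq}=\kappa_q$ on $N$ and $0$ elsewhere.

If $V_k$ contains no copy of a point of $P$, or none of a point of $N$, then $\operatorname{Path}(V_k)\ge0$. Every other $V_k$ satisfies (3), with $P$ and $N$ now denoting the sets of copies. By Lemma 6(a) and Proposition 8, to prove $\alpha_c^2\ge1/\rho$ it suffices to verify (5) on each such $V_k$ for some choice of $b$.

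Fix a balanced frame $\Phi$ of positive weight and type $(r,r)$. Write $K,\sigma,D$ for its parameters.

### Proof of Theorem 2(a)

Let $1/\kappa$ be the minimum in the statement, and take $\kappa_q\equiv\kappa$. Then $W_{qq'}\ge\kappa$ throughout $N$, so we may take $b\equiv\kappa$. If $\Phi$ has $i$ segments of kind $NN$, then
$$2K=\kappa r,\qquad R\equiv\kappa,\qquad\sigma=\frac\kappa2\Big(\binom r2-i\Big).$$
With $\rho=2\kappa$, inequality (5) becomes
$$D^2-(r-1)D+\sigma/\kappa\ge0.$$
Let $l=\lfloor r/2\rfloor$, so that $i\le l$. If $r=2l+1$, then $\sigma/\kappa\ge l^2$, and the left side is at least $(D-l)^2$. If $r=2l$, then $\sigma/\kappa\ge l(l-1)$, and the left side is at least $(D-l)(D-l+1)$. This is nonnegative because $D$ is an integer.

Hence $\alpha_c^2\ge1/(2\kappa)$. The equality statement follows from the upper bound in (1). ∎

### Proof of Theorem 2(b)

Take $\kappa_q$ as in the statement, and on $V_k$ put $b_{qq'}=\min(W_{qq'},\kappa_q,\kappa_{q'})$. Singletons $T$ show that $\kappa_q\le\beta/2$. We verify (5) with $\rho=4\beta$. This is trivial if $K\le2\beta$, so assume $K>2\beta$.

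**Step 1: $\sigma\ge K^2/\beta$.** We claim that every set $T$ of $N$-vertices of $V_k$ satisfies
$$2\sum_{q\in T}\kappa_q-\sum_{q,q'\in T,\ q\ne q'}b_{qq'}\le\beta.\tag{6}$$
Take a smallest set $T$ maximizing the left side. If $b_{qq'}=\kappa_q$ for distinct $q,q'\in T$, deleting $q$ does not decrease the left side, which contradicts minimality. So $b=W$ on $T$, and $T$ contains at most one copy of each index. The definition of $\beta$ now gives (6).

Next we use random sampling, as in the probabilistic proof of Turán's theorem. Select each segment independently with probability $\theta=\beta/K$. From each selected segment choose one of its two ends uniformly. Let $T$ be the set of vertices of the chosen $N$-ends. Taking expectations in (6) gives $2\theta K-\theta^2\sigma\le\beta$, that is, $\sigma\ge K^2/\beta$.

**Step 2: cutting a blue edge.** Let $e=x_0y_0$ be a blue edge of $\Phi$. Put $\Psi=\Phi-e$, $K'=K(\Psi)$ and $\sigma'=\sigma(\Psi)$. Then $K'=K+\frac12(\kappa_{x_0}+\kappa_{y_0})$. We claim that
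$$\sigma'\le\sigma+2K'.\tag{7}$$
Let $x_1$ and $y_1$ be the other ends of the segments of $\Psi$ containing $x_0$ and $y_0$. The new joinable pairs fall into three groups.

- The pairs $\{x_0,z\}$, where $z\neq x_1$ is an $N$-end of $\Phi$, together with $\{x_1,y_1\}$ if both are $N$-ends. Since $b_{x_0z}\le\kappa_z$ and $b_{x_1y_1}\le\kappa_{x_1}$, their total $b$-weight is at most $2K$.
- The pairs $\{y_0,z\}$, where $z\ne y_1$ is an $N$-end of $\Phi$. Their total $b$-weight is at most $2K$.
- The pair $\{x_0,y_0\}$, whose $b$-weight is at most $\kappa_{x_0}$.

The total is at most $4K'$, which proves (7).

**Step 3: a lower bound for $R(\Psi)$.** Suppose $\Psi$ has $j$ segments of kind $PP$. It then has $j+1$ segments of kind $NN$. Let $U$ be the set of their $2j+2$ ends.

For $N$-ends $x,y$ of $\Psi$, put $\omega_{xy}=Z_{xy}/((r-1)!\,\gamma_{j+1})$ if $\{x,y\}$ is joinable, and $\omega_{xy}=0$ otherwise (including $x=y$). Joining $x$ to $y$ creates a new $PP$ segment exactly when neither lies in $U$. So by (4), a joinable pair has $\omega_{xy}=1$ if $x,y\notin U$, and $\omega_{xy}=1-1/|U|$ otherwise. In all cases,
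$$0\le1-\omega_{xy}\le\mathbf 1\{x,y\text{ in the same segment}\}+\frac{\mathbf 1_U(x)+\mathbf 1_U(y)}{|U|}.$$
Sum over ordered pairs, using $\sum\kappa_x=2K'$ and $\kappa_x\le\beta/2$:
$$\sum_{x,y}\kappa_x\kappa_y\omega_{xy}\ge4K'^2-2\beta K'-2\beta K',\qquad\sum_{x,y}b_{xy}\omega_{xy}\le4\sigma'.$$
With (7) and $K'\ge K$, this gives
$$R(\Psi)\ge\frac{K'(K'-\beta)}{\sigma+2K'}\ge\frac{K(K-\beta)}{\sigma+2K}=:Y.$$

**Step 4: cancellation.** The frame $\Phi$ has $D-1$ blue edges. By the arithmetic–geometric mean inequality,
$$\frac\sigma D+\sum_eR(\Phi-e)\ge\frac\sigma D+(D-1)Y\ge2\sqrt{\sigma Y}-Y.\tag{8}$$
Step 1 gives $Y\le K^2/\sigma\le\beta$ and
$$\sigma Y\ge\frac{K^2(K-\beta)}{K+2\beta}\ge\Big(K-\frac32\beta\Big)^2.$$
The last inequality holds because
$$K^2(K-\beta)-\Big(K-\frac32\beta\Big)^2(K+2\beta)=\frac{15}4K\beta^2-\frac92\beta^3>0.$$
So (8) is at least $2K-4\beta$, which is (5). ∎

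### Completion of Theorem 1

We have $\beta\le2\sum_{q\in N}\kappa_q\le2|N|/w_*$. So Theorem 2(b) gives $\alpha_c^2\ge w_*/(8|N|)$. Exchanging $P$ and $N$ completes (1). ∎

### Proof of Corollary 3

By Theorem 1 we may assume that $W\ge0$ and that $P$ and $N$ are nonempty. It suffices to show that $\alpha_c^2=w_*/2$. This is clear if $w_*=0$. If $w_*>0$, every point of $P$ is adjacent to every point of $N$. Since there is no 4-cycle, $P$ or $N$ is a singleton, and Theorem 2(a) applies. ∎

## 5. Proof of Theorem 4

The matrix $Q$ is strictly diagonally dominant, hence positive definite. Write $a=a(J)$ and $L=2v$.

**Upper bound.** Let $S$ consist of $a$ points of $P$ and an independent set of $J$ of size $a$. Only orderings that alternate between $P$ and $N$ contribute, so $\operatorname{Path}(S)=-2a\operatorname{Cyc}(S)<0$. Lemma 6(b) gives $\alpha_c^2\le1/(2a)$.

**Lower bound.** Condition (3) holds with $\kappa\equiv1$. In Lemma 6(a), choose the free diagonal entries $W_{pp}=0$ and $W_{qq}=L$. On the $N$-vertices of $V_k$ take $b=W$. The blue edges of positive weight then form a graph with independence number at most $a$, because copies of one vertex are adjacent. We verify (5) with $\rho=2a$.

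All black edges have weight zero. So a balanced frame of positive weight consists of $l$ isolated $P$-vertices and $l$ segments of kind $NN$, for some $l$, and $K=l$. We may assume $d:=l-a\ge1$.

Choose one end of each $NN$ segment, uniformly and independently. By Turán's theorem, the $l$ chosen vertices span at least $l(l-a)/(2a)$ blue edges of weight $L$. The expected total blue weight that they span is $\sigma/2$. Hence
$$\sigma\ge Ll(l-a)/a.\tag{9}$$

Cutting a blue edge raises the number of joinable pairs from $2l(l-1)$ to $2l(l+1)$. So it raises $\sigma$ by at most $2lL$. There are no mixed segments, so all the $Z_{xy}$ are equal. Therefore
$$R(\Phi-e)\ge Y:=\frac{l(l+1)}{\sigma+2lL}.$$
By (9),
$$Y\le\frac{a(l+1)}{L(l+a)}\le\frac12,\qquad\sigma Y\ge\frac{l(l+1)(l-a)}{l+a}\ge d(d+1).$$
The last step uses $l(l+1)-(l+a)(l-a+1)=a(a-1)\ge0$. As in (8),
$$\frac\sigma D+\sum_eR(\Phi-e)\ge2\sqrt{d(d+1)}-\frac12\ge2d=2K-2a.$$
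This is (5). Hence $\alpha_c^2=1/(2a)$.

**Complexity.** For a positive integer $t$, consider the Gaussian vector with covariance $(2tQ)^{-1}$ and mean $(2tQ)^{-1}h$. These data are rational and computable in polynomial time. The vector is a scalar multiple of $G+(2t)^{-1/2}c$, so it has ID squares if and only if $a(J)\le t$. Deciding the latter is coNP-complete [5].

Zuckerman [11] proved that approximating $a(J)$ within a factor $v^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$. Since $n=2v$, the last assertion follows. ∎

## 6. Proof of Theorem 5

For a finite set $S\subset\mathbb R\setminus\{0\}$, let $Q$, $W$, $h$ and $\alpha_c(S)$ refer to the vector $(B^H_s)_{s\in S}$ and the shift $f|_S$.

**The case $H=1/2$.** By symmetry, assume $f\not\equiv0$ on $(0,\infty)$. Since $f(0)=0$ and $f$ has compact support, $f''$ takes both signs there. For $S=\{\delta,2\delta,\dots,n\delta\}$, the graph is a path, $W\geq0$, and
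$$h_i=\frac{2f(i\delta)-f((i-1)\delta)-f((i+1)\delta)}{\delta}\qquad(i<n).$$
For a fine and long enough grid, $h$ has opposite signs at two non-adjacent points. So $\alpha_c(S)=0$ by (1).

**The case $H<1/2$.** We use the standard description of the Cameron–Martin space $\mathcal H$ of $B^H$, which follows from the spectral representation and Plancherel's formula. It consists of the continuous functions $\phi$ with $\phi(0)=0$ and
$$\|\phi\|^2=\mathcal E(\phi,\phi)=c_H\iint\frac{(\phi(x)-\phi(y))^2}{|x-y|^{2+2H}}\,dx\,dy<\infty,$$
where $c_H>0$ is a constant. These functions satisfy $|\phi(x)|\le\|\phi\|\,|x|^H$. Put
$$g(x)=\sqrt{c_H}\,(1+|x|)^{-2-2H},\qquad\ell(\phi)=\int g\phi,\qquad\mathcal E_0(\phi,\psi)=\mathcal E(\phi,\psi)+\ell(\phi)\ell(\psi).$$
The functional $\ell$ is bounded on $\mathcal H$. We need two inequalities.

First, $g(x)g(y)\le c_H|x-y|^{-2-2H}$, so
$$\mathcal E_0(\phi,\phi)-\mathcal E_0(|\phi|,|\phi|)=\iint\big(|\phi(x)\phi(y)|-\phi(x)\phi(y)\big)\Big(\frac{2c_H}{|x-y|^{2+2H}}-g(x)g(y)\Big)dx\,dy\ge0.\tag{10}$$

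Second, $\mathcal E(f,\phi)=\int\phi\,Af$ for $\phi\in\mathcal H$, where
$$Af(x)=c_H\int\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{2+2H}}\,dy.$$
Since $f\in C_c^\infty$, we have $|Af|\le C_1g$ for some constant $C_1$. Hence
$$|\mathcal E(f,\phi)|\le C_1\ell(\phi)\qquad\text{whenever }\phi\ge0.\tag{11}$$

Now fix $S$, and let $\mathcal Z\subset\mathcal H$ be the closed subspace of functions vanishing on $S$. For $i\in S$, let $e_i$ be the unique minimizer of $\mathcal E_0$ among the functions equal to $1$ at $i$ and $0$ on $S\setminus\{i\}$. It is $\mathcal E_0$-orthogonal to $\mathcal Z$.

We apply the usual Beurling–Deny argument. By (10) and uniqueness, $e_i\ge0$. For $i\neq j$, the function $|e_i-e_j|$ agrees with $e_i+e_j$ on $S$. So by (10), $e_i+e_j$ has no more $\mathcal E_0$-energy than $e_i-e_j$. That is, $\mathcal E_0(e_i,e_j)\le0$.

Put $a_i=\ell(e_i)\ge0$. Let $\psi\in\mathcal Z$ satisfy $\mathcal E(\psi,z)=\ell(z)$ for all $z\in\mathcal Z$. Then $\|\psi\|\le\|\ell\|$. Since $\mathcal E(e_i,z)=-a_i\ell(z)$ on $\mathcal Z$, the function $\tilde e_i=e_i+a_i\psi$ is $\mathcal E$-orthogonal to $\mathcal Z$. It agrees with $e_i$ on $S$.

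The reproducing property therefore gives $\tilde e_i=\sum_{j\in S}Q_{ij}\Gamma(j,\cdot)$, where $\Gamma$ is the covariance of $B^H$. So, for $i\ne j$,
$$W_{ij}=-\mathcal E(e_i,\tilde e_j)=-\mathcal E_0(e_i,e_j)+a_ia_j(1+\|\psi\|^2)\ge a_ia_j.$$
By (11),
$$|h_i|=|\mathcal E(f,\tilde e_i)|\le Ca_i,\qquad C=C_1+\|f\|\,\|\ell\|.$$
Thus $W\geq0$ and $w_{ij}\ge C^{-2}$, with $C$ independent of $S$. Theorems 1 and 2(a) give $\alpha_c(S)^2\ge1/(2C^2)$. The process is therefore ID exactly when $|\alpha|\le\alpha_c:=\inf_S\alpha_c(S)$, and $\alpha_c>0$.

Finally, choose nonzero $s,t$ with $f(s)\ne0=f(t)$, and let $S=\{s,t\}$. Since $\Gamma(s,t)>0$, the vector $h=f(s)(Q_{ss},Q_{st})$ takes both signs. So $\alpha_c<\infty$ by (1). ∎

## References

1. R. B. Bapat, Infinite divisibility of multivariate gamma distributions and M-matrices, *Sankhyā Ser. A* 51 (1989), 73–78.
2. N. Eisenbaum, On the infinite divisibility of squared Gaussian processes, *Probab. Theory Related Fields* 125 (2003), 381–392.
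3. N. Eisenbaum and H. Kaspi, A characterization of the infinitely divisible squared Gaussian processes, *Ann. Probab.* 34 (2006), 728–742.
4. R. C. Griffiths, Characterization of infinitely divisible multivariate gamma distributions, *J. Multivariate Anal.* 15 (1984), 13–20.
5. R. M. Karp, Reducibility among combinatorial problems, in *Complexity of Computer Computations*, Plenum, 1972, 85–103.
6. H. Kogan, On critical points for Gaussian vectors with infinitely divisible squares, arXiv:1303.5450 (2013).
7. M. B. Marcus and J. Rosen, Infinite divisibility of Gaussian squares with non-zero means, *Electron. Commun. Probab.* 13 (2008), 364–376.
8. M. B. Marcus and J. Rosen, Existence of a critical point for the infinite divisibility of squares of Gaussian vectors in $R^2$ with non-zero mean, *Electron. J. Probab.* 14 (2009), 1417–1455.
9. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
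10. G. Zhao, Stochastic operator algebras: intrinsic cumulant geometry, arXiv:2606.29292 (2026).
11. D. Zuckerman, Linear degree extractors and the inapproximability of Max Clique and Chromatic Number, *Theory of Computing* 3 (2007), 103–128.
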